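\documentclass[aps,prl,twocolumn,amsmath,amssymb,nofootinbib,a4paper]{revtex4-1}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\xb}{\bar\xi}
\newcommand{\lE}{\lambda_{E}}

\begin{document}

\title{Asymptotically Safe Inflation with a Calculable Spectral Tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an asymptotically safe gauge-Yukawa theory of inflation in which the couplings to curvature are safe as well, and whose fixed point determines the spectral tilt from the numbers of colours and flavours. We first show that the neutral scalar of the Litim-Sannino model cannot achieve this. Any non-conformal coupling of that field to curvature spoils the ultraviolet fixed point, and a large one pushes $n_s$ below the Starobinsky value. One extra scalar in the fundamental representation removes both problems. Its quartic coupling and its coupling to the $R^2$ scalaron have a joint, stable and weakly coupled fixed point. There, at large non-minimal coupling and to all orders in the matter couplings, inflation is that of $R+R^{4/\Delta}$ gravity, where $\Delta>2$ is the dimension of the scalar mass operator. For $SU(10)$ with 55 flavours and 55 $e$-folds the leading order gives $n_s=0.973$ and $r=0.0058$, in agreement with the combined Planck, ACT, SPT, BICEP/Keck and DESI data.
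\end{abstract}

\maketitle

The tilt of the primordial spectrum is now measured well enough to test quantum corrections to inflation. Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$. With DESI included the result is \cite{Balkenhol}
\begin{equation}\label{data}
n_s=0.9728\pm0.0029\ ,\qquad r<0.035\ .
\end{equation}
Starobinsky and Higgs inflation \cite{Starobinsky,Higgs} give $n_s=0.965$ for 55 $e$-folds. A theory in which the quantum corrections are calculable can predict the departure from this value.

Nielsen, Sannino and Svendsen \cite{NSS} proposed to use for inflation the Litim-Sannino model \cite{LS,LMS}, whose couplings are fixed by a perturbative ultraviolet (UV) fixed point. With minimal coupling to gravity they needed a Veneziano parameter $\delta\simeq0.7$--$0.8$, outside the range where the fixed point is now believed to exist \cite{Bond,Litim4,Steudtner}. With a non-minimal coupling $\xi$ they matched the 2015 data at small $\delta$. However, $\xi$ was held constant and the $R^2$ term that it generates was left out. Preheating was studied in \cite{Preheating}. Karamitsos and Strumia \cite{KS} later added a coloured inflaton with a Yukawa coupling, in a theory without dimensionful parameters. They found $r\gtrsim0.05$, which is now excluded.

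Several neighbouring results are known. A power-law running of $\xi$ was used for inflation in finite gauge theories in \cite{Elizalde}. The deformation $R^2\to R^p$ was attributed to matter loops in \cite{Codello}, and its predictions were worked out there and in \cite{Motohashi}. The scalaron keeps Higgs inflation weakly coupled up to the Planck scale \cite{Ema17,GT}, and the loop corrections of the combined system have been computed \cite{Agravity,Ghilencea,Ema19,EMV}. Radiative corrections can also raise $n_s$ to the range \eqref{data} \cite{Gialamas,Chakrabarty}. In these works the size of the shift is set by adjustable couplings.

Here we require safety of the curvature couplings too. This rules out the inflaton of \cite{NSS}. We then exhibit a theory that passes the test, show that it necessarily raises $n_s$, and compute the shift at its fixed point from two integers. To our knowledge this fixed point and the resulting prediction are new.

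The theory has an $SU(N_C)$ gauge field and $N_F$ fundamental Dirac fermions. These have a Yukawa coupling $y$ to a neutral complex $N_F\times N_F$ matrix $H$ \cite{LS}. We add one complex scalar $\Phi$ in the fundamental representation, an extension of the kind considered in flat space in \cite{Pelaggi,AbelSannino}. It has no Yukawa coupling, and the potential is
\begin{align}
V={}&u\,\Tr(H^\dagger H)^2+v\,(\Tr H^\dagger H)^2\notag\\
&+\lambda\,(\Phi^\dagger\Phi)^2+\lambda_p\,\Phi^\dagger\Phi\,\Tr H^\dagger H\ .
\end{align}
We define $\{\alpha_g,\alpha_y,\alpha_u,\alpha_v\}$ as $\{N_Cg^2,N_Cy^2,N_Fu,N_F^2v\}$ divided by $16\pi^2$. The small parameter is
\begin{equation}\label{delta}
\delta=\frac{N_F}{N_C}-\frac{11}{2}+\frac{1}{4N_C}>0\ ,
\end{equation}
where the last term is due to $\Phi$.

At leading order one needs the gauge beta function at two loops and the others at one loop. We set $N_F/N_C=11/2$ except in $\delta$, and drop terms of relative order $1/N_F^2$ in the quartics of $H$. With $t=\ln\mu$ the known results are \cite{LS,Litim4,MV,Benini}
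\begin{align}
\beta_g&=\alpha_g^2\left[\tfrac43\delta+b_2\,\alpha_g-\tfrac{121}{2}\alpha_y\right],\notag\\
\beta_y&=\alpha_y\left[13\alpha_y-6(1-N_C^{-2})\alpha_g\right],\notag\\
\beta_u&=8\alpha_u^2+4\alpha_u\alpha_y-11\alpha_y^2\ ,\label{betas}\\
\beta_v&=4\alpha_v^2+(16\alpha_u+4\alpha_y)\alpha_v+12\alpha_u^2\ ,\notag\\
16\pi^2\beta_\lambda&=4(N_C+4)\lambda^2-12Cg^2\lambda+Dg^4\ ,\notag
\end{align}
where $b_2=25+8/(3N_C)-11/N_C^2-2/N_C^3$ and
\begin{equation}
C=\frac{N_C^2-1}{2N_C}\ ,\quad D=\frac{3(N_C-1)(N_C^2+2N_C-2)}{4N_C^2}\ .
\end{equation}
The portal $\lambda_p$ can be set to zero at this order, and we return to it below. The squared masses of $H$ and $\Phi$ run with $d\ln m^2/dt$ equal to
\begin{align}
\gamma_H&=4\alpha_v+8\alpha_u+2\alpha_y\ ,\notag\\
16\pi^2\gamma_\Phi&=4(N_C+1)\lambda-6Cg^2\ .\label{gammas}
\end{align}
The first four beta functions vanish at
\begin{gather}
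\alpha_g^*=\frac{4\delta}{3B}\ ,\quad B=\frac{38}{13}-\frac{8}{3N_C}-\frac{220}{13N_C^2}+\frac{2}{N_C^3}\ ,\notag\\
\alpha_y=\tfrac{6}{13}(1-N_C^{-2})\,\alpha_g\ ,\quad \alpha_u=\tfrac14(\sqrt{23}-1)\,\alpha_y\ ,\label{FP}\\
\alpha_v=v_\pm\equiv\tfrac14\Big(-2\sqrt{23}\pm\sqrt{20+6\sqrt{23}}\Big)\alpha_y\ .\notag
\end{gather}
Vacuum stability requires $\alpha_u+\alpha_v>0$ and selects $v_+$ \cite{LMS}. Among these four couplings only one direction is relevant. Along it $\alpha_g$ runs at a rate of order $\delta^2$, and the ratios in \eqref{FP} are preserved at leading order.

\section{Gravity and Inflation}

Let $O$ be the modulus squared of the $n$ complex scalars that drive inflation, and $\lambda O^2$ their potential. For the coloured scalar $O=\Phi^\dagger\Phi$ and $n=N_C$. For the neutral one, taken proportional to the identity, $O=\Tr H^\dagger H$, $n=N_F^2$ and $\lambda$ stands for $v+u/N_F$. We write $\gamma(\lambda)$ for the corresponding function in \eqref{gammas}. The Jordan frame Lagrangian, in mostly plus signature, is
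\begin{equation}\label{action}
{\cal L}=\Big(\frac{\MP^2}{2}+\xi O\Big)R+aR^2+{\cal L}_{\rm matter}\ .
\end{equation}
As in \cite{NSS}, the matter is renormalised with respect to the Jordan metric. The parameter $\xi$ is the same as there. Conformal coupling corresponds to $\xi=-1/6$ in this convention, so we define $\xb=\xi+1/6$.

On a frozen background the two new couplings obey \cite{BOS,Ema19}
\begin{equation}\label{frozen}
\frac{d\xb}{dt}=\gamma(\lambda)\,\xb\ ,\qquad \frac{da}{dt}=-\frac{n\,\xb^{\,2}}{16\pi^2}\ .
\end{equation}
Our first test of safety is that $\xb$ and $a$ have finite UV limits.\footnote{The Weyl-squared and Euler terms run logarithmically in every conformal theory, because of the trace anomaly. They do not affect the classical homogeneous dynamics, and we take their coefficients to be of loop size.}

For $\xb\gg1$ the second equation shows that $a$ cannot be neglected, and the scalar mode of the metric must be treated dynamically. We expose it with an auxiliary field $J$,
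\begin{equation}
\xb\,OR+aR^2\ \longrightarrow\ JR-\frac{(J-\xb O)^2}{4a}\ .
\end{equation}
The matter is now conformally coupled, with potential
\begin{equation}\label{W}
W=\lE O^2-2bJO+cJ^2\ ,
\end{equation}
where
\begin{equation}
c=\frac1{4a}\ ,\quad b=\xb c\ ,\quad \kappa=\frac{b^2}{c}\ ,\quad \lE=\lambda+\kappa\ .
\end{equation}
Rescale the metric by $x=1+2J/\MP^2$, and the matter fields by their Weyl weights. This produces a canonical scalaron $\chi=\sqrt{3/2}\,\MP\ln x$ with squared mass $m_\chi^2=c\MP^2/3$. It is not a tachyon provided that $\kappa>0$.

The vertices $\chi^kO$ and $\chi^k$ have coefficients of order $b\MP^{2-k}$ and $c\MP^{4-k}$, with $b=\kappa/\xb$ and $c=\kappa/\xb^{\,2}$. Take $\xb$ and $\MP$ large at fixed $\kappa$ and $m_\chi$. Only the scalaron mass and the cubic vertex $\chi O$ survive, and both are super-renormalisable. Above $m_\chi$, therefore, $J$ is renormalised as an external source in flat space. The coupling $\lE$ runs as the ordinary quartic, $-2bJ$ as a squared mass, and $cJ^2$ as a vacuum energy. The last has the one-loop beta function ${\rm STr}\,M^4/32\pi^2$, with $2n$ real scalars contributing. Hence
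\begin{equation}\label{RG}
\frac{d\lE}{dt}=\beta_\lambda(\lE)\ ,\quad \frac{db}{dt}=\gamma(\lE)\,b\ ,\quad \frac{dc}{dt}=\frac{n\,b^2}{4\pi^2}\ ,
\end{equation}
and so
\begin{equation}\label{kappa}
\frac{d\kappa}{dt}=2\gamma(\lE)\,\kappa-\frac{n\,\kappa^2}{4\pi^2}\ .
\end{equation}
At finite $\xb$ these equations hold below $\MP$ with relative corrections of order $1/\xb$. For the Higgs doublet they agree with the large $\xb$ limit of Eqs.~(2.30), (2.32) and (2.33) of \cite{EMV}. Our second test is that this system reaches a UV fixed point with a stable potential and no tachyon.

Inflation takes place at $J>0$, for $\xb>0$. The scalar sits at the minimum $O=bJ/\lE$ of \eqref{W}, where the energy density is
\begin{equation}\label{A}
E(J)=AJ^2\ ,\qquad A=c-\frac{b^2}{\lE}=\frac{\kappa\,\lambda}{\lE\,\xb^{\,2}}\ .
\end{equation}
The equation of motion of $J$ gives $R=2AJ$, so that $O=\xb R/2\lambda$. The radial mode has squared mass $4\lE O$, which exceeds $R$ by a factor of order $\xb$. Its kinetic energy along the valley is a fraction $\kappa x/[6\lE\xb(x-1)]$ of that of $\chi$. Up to corrections of order $1/\xb$ we thus have single field inflation with the Einstein frame potential $U=E(J)/x^2$.

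The logarithms are resummed by evaluating $A$ at $\mu^2=bJ$. The departure from the Starobinsky potential is then measured by
\begin{equation}\label{nu}
\nu\equiv\frac{d\ln E}{d\ln J}-2\simeq\frac12\frac{d\ln A}{dt}\ ,
\end{equation}
and \eqref{RG} gives
\begin{equation}\label{dA}
\frac{dA}{dt}=b^2\left[\frac{n}{4\pi^2}-\frac{2\gamma(\lE)}{\lE}+\frac{\beta_\lambda(\lE)}{\lE^2}\right].
\end{equation}

The exponent $\nu$ is constant at a fixed point, and elsewhere its variation during inflation is of higher order. We can therefore take $U\propto(x-1)^{2+\nu}/x^2$, which is the potential of $R^p$ inflation \cite{Codello,Motohashi}. In terms of $s=d\ln U/d\ln x=(2+\nu x)/(x-1)$ the slow roll parameters are
\begin{equation}
\epsilon=\frac{s^2}{3}\ ,\qquad \eta=\frac23\left[s^2-\frac{(2+\nu)x}{(x-1)^2}\right].
\end{equation}
The observables are
\begin{gather}
n_s=1-\frac23s^2-\frac{4(2+\nu)x}{3(x-1)^2}\ ,\notag\\
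r=\frac{16}{3}s^2\ ,\qquad A_s=\frac{U}{8\pi^2s^2\MP^4}\ .\label{obs}
\end{gather}
Inflation ends at $\epsilon=1$, that is at $x_e=(2+\sqrt3)/(\sqrt3-\nu)$. The number of $e$-folds is $N=\frac32\int dx/(xs)$, or
\begin{equation}\label{N}
N=\frac34\left[\frac{2+\nu}{\nu}\ln\frac{2+\nu x}{2+\nu x_e}-\ln\frac{x}{x_e}\right].
\end{equation}
For large $N$ at fixed $z=2\nu N/3$ one has $x\simeq2(e^z-1)/\nu$, and
\begin{equation}\label{largeN}
n_s\simeq1-\frac2N\,\frac{z}{e^z-1}\ ,\quad r\simeq\frac{12}{N^2}\left(\frac{z}{1-e^{-z}}\right)^2 .
\end{equation}
Both increase with $\nu$. The data \eqref{data} call for $\nu>0$.

\section{Neutral inflaton}

We begin with the model of \cite{NSS}, which has no $\Phi$ and is taken in the Veneziano limit. At the stable fixed point $\alpha_y=4\delta/19$, and
\begin{equation}\label{gammaH}
\gamma_H=\sqrt{20+6\sqrt{23}}\;\alpha_y\simeq6.98\,\alpha_y\simeq1.47\,\delta\ .
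\end{equation}
This is positive. By \eqref{frozen} any non-zero $\xb$ grows without bound, and $a\to-\infty$. The first test thus fails for every $\xi\neq-1/6$. This includes the values $0$, $1/6$ and $10^3$ used in \cite{NSS}. For $\xi=-1/6$ the classical Einstein frame potential of the canonical field $\varphi$ is proportional to $\sinh^4(\varphi/\sqrt6\MP)$, and has no plateau.

The scalaron does not help. Put $\alpha_\kappa=N_F^2\kappa/16\pi^2$ and $\alpha_v^E=\alpha_v+\alpha_\kappa$. Since $2\gamma_H=\partial\beta_v/\partial\alpha_v$, Eqs.~\eqref{RG} and \eqref{kappa} read
\begin{equation}
\frac{d\alpha_v^E}{dt}=\beta_v(\alpha_v^E)\ ,\quad
\frac{d\alpha_\kappa}{dt}=\beta_v'(\alpha_v^E)\,\alpha_\kappa-4\alpha_\kappa^2\ .
\end{equation}
As $\beta_v$ is quadratic, their difference is $d\alpha_v/dt=\beta_v(\alpha_v)$. On a safe trajectory each of $\alpha_v$ and $\alpha_v^E$ must then tend to $v_+$ or $v_-$. Stability requires $\alpha_v\to v_+$. The absence of a tachyon requires $\alpha_v^E>\alpha_v$, so $\alpha_v^E\to v_+$ and $\alpha_\kappa\to0$. But near that point $\alpha_\kappa$ grows as $\mu^{2\gamma_H}$, which is a contradiction. The second test fails too.

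The tilt also moves in the wrong direction. With $w=\alpha_u+\alpha_v^E=N_F^2\lE/16\pi^2$, Eq.~\eqref{dA} becomes
\begin{align}
\frac{\lE w}{b^2}\frac{dA}{dt}&=4w^2-2w\gamma_H+\beta_u+\beta_v\notag\\
&=8\alpha_u^2-11\alpha_y^2=-4\alpha_u\alpha_y\ .
\end{align}
The last step uses the ratio $\alpha_u/\alpha_y$ of \eqref{FP}. Thus $\nu<0$ for $\xb\gg1$, whatever the values of $\kappa$ and $\alpha_g$. For $N=55$ this means $n_s<0.965$, at least $2.7\sigma$ below \eqref{data}.

\section{Coloured inflaton}

We now let $\Phi$ drive inflation, with $H=0$ and $\alpha_v=v_+$. The function $\gamma_\Phi$ increases with $\lambda$ and vanishes at $\lambda_0=3(N_C-1)g^2/4N_C$. At that point
\begin{equation}
16\pi^2\beta_\lambda(\lambda_0)=-\frac{3(N_C-1)}{4N_C^2}\,(2N_C^2-11N_C+8)\,g^4 ,
\end{equation}
which is negative for all $N_C\geq5$. In this range $B>0$ as well. Since $\beta_\lambda(0)>0$, the beta function has two positive zeros $\lambda_-<\lambda_0<\lambda_+$, and
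\begin{equation}\label{signs}
\gamma_\Phi(\lambda_-)<0<\gamma_\Phi(\lambda_+)\equiv\gamma_*\ .
\end{equation}
The zeros themselves are familiar from scalar QCD \cite{Benini}. Explicitly, $\lambda_+=\ell g^2$ and
\begin{gather}
\ell=\frac{3C+\sqrt{9C^2-(N_C+4)D}}{2(N_C+4)}\ ,\notag\\
\gamma_*=\frac{4(N_C+1)\,\ell-6C}{N_C}\;\frac{4\delta}{3B}\ .\label{gstar}
\end{gather}
It follows that \eqref{RG} and \eqref{kappa} have the fixed point
\begin{equation}\label{newFP}
\lE=\lambda_+\ ,\qquad \kappa=\frac{8\pi^2\gamma_*}{N_C}>0\ ,
\end{equation}
at which the scalaron interacts and is not a tachyon. There $b\propto\mu^{\gamma_*}$, $c\propto\mu^{2\gamma_*}$ and $\xb\propto\mu^{-\gamma_*}$. The coupling $\lE$ is irrelevant, so safety predicts its value. The coupling $\kappa$ is relevant, with exponent $-2\gamma_*$.

To check stability we insert \eqref{betas} and \eqref{gammas} in \eqref{dA}:
\begin{equation}\label{dAPhi}
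\frac{dA}{dt}=\frac{b^2}{16\pi^2}\,\frac{8\lE^2+Dg^4}{\lE^2}>0\ .
\end{equation}
This can be confirmed from the spectrum in the valley. There are $2(N_C-1)$ vectors with squared mass $g^2O/2$, one with $g^2O(N_C-1)/N_C$, and the radial scalar with $4\lE O$. Their ${\rm STr}\,M^4/32\pi^2$ equals $J^2dA/dt$. No fermion is massive, which is why the sign is opposite to the neutral case. At the fixed point $dA/dt=2\gamma_*A$, so \eqref{dAPhi} implies $A>0$. By \eqref{A} the quartic $\lambda=\lambda_+-\kappa$ is positive, and so is the quadratic form $W$. The second test is passed.

So is the first. Subtracting \eqref{kappa} from the equation for $\lE$ gives
\begin{equation}
\frac{d\lambda}{dt}=\beta_\lambda(\lambda)+\frac{24\lambda\kappa+8\kappa^2}{16\pi^2}\ .
\end{equation}
At the fixed point this forces $\beta_\lambda(\lambda)<0$, that is $\lambda_-<\lambda<\lambda_+$. If the metric is frozen, this $\lambda$ flows to $\lambda_->0$ in the UV. By \eqref{frozen} and \eqref{signs}, $\xb$ then vanishes as a power of $\mu$ and $a$ converges. For $N_C\to\infty$ one finds $\lambda=\lambda_-$. The two descriptions are then related by the known Legendre transform between the two fixed points of a double-trace coupling \cite{GK}. The neutral inflaton fails because its lower fixed point $v_-$ is unstable.

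It remains to show that $H$ stays at the origin. Its mass comes from the portal, which is generated at two loops. Quarks with mass matrix $yH$ shift the transverse inverse gluon propagator, at large Euclidean momentum, by $-g^2y^2\,\Tr H^\dagger H/4\pi^2$. We add this shift to the vector mass matrix $M_V^2$ in $3\,\Tr M_V^4/32\pi^2$ and use $\Tr M_V^2=2Cg^2\Phi^\dagger\Phi$. Together with the one-loop terms linear in $\lambda_p$, this gives
\begin{equation}
\frac{d\lambda_p}{dt}=(\gamma_*+\gamma_H)\lambda_p-\frac{24\,Cg^4y^2}{(16\pi^2)^2}\ .
\end{equation}
The portal is irrelevant, and safety fixes it at the small positive value
\begin{equation}\label{portal}
\lambda_p=\frac{24\,C}{N_C^2}\,\frac{\alpha_g\alpha_y}{\gamma_*+\gamma_H}\,g^2\ .
\end{equation}

The portal in turn induces a term $-2b_HJ\,\Tr H^\dagger H$ in $W$, with
\begin{equation}
\frac{d}{dt}\frac{b_H}{b}=(\gamma_H-\gamma_*)\frac{b_H}{b}+\frac{N_C\lambda_p}{8\pi^2}\ .
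\end{equation}
The sum of the zeros of $\beta_\lambda$ gives $4(N_C+1)\lambda_+<12Cg^2$. Hence $\gamma_*<6Cg^2/16\pi^2=\frac{13}{2}\alpha_y$, which is less than $\gamma_H\simeq6.98\,\alpha_y$. The ratio $b_H/b$ is therefore irrelevant too, and its fixed point value is negative. Both contributions to the squared mass of $H$ are then positive, and
\begin{equation}\label{mH}
m_H^2>\lambda_pO=\frac{\lambda_p\,\xb}{2\lambda}\,R\ .
\end{equation}
The angular modes of $\Phi$ are eaten by the vectors. For $\lambda_p\xb\gg\lambda$ there is no light scalar besides the inflaton.

None of the critical exponents vanishes at leading order. Higher loops thus shift the fixed point, order by order in $\delta$, without removing it. We can now obtain the shape of the potential to all orders. At the fixed point $J$ is the source of a single scaling operator, of dimension $\Delta=2+\gamma_*$, where $\gamma_*$ now denotes the full anomalous dimension. The energy at the minimum in $\Phi$ is independent of $\mu$ and of the gauge \cite{Nielsen}. By dimensional analysis it has the form
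\begin{equation}
E=(bJ)^2\left[\kappa^{-1}+f(bJ/\mu^2)\right],
\end{equation}
where $f$ otherwise depends only on couplings that do not run. Choose $\mu$ so that $\mu^2=b(\mu)J$. Then $E$ is a constant times $\mu^4$, and $b\propto\mu^{\gamma_*}$ gives $\mu\propto J^{1/(4-\Delta)}$. We conclude that
\begin{equation}\label{main}
U=U_0\,\frac{(x-1)^{4/(4-\Delta)}}{x^2}\ ,\qquad \nu=\frac{2\gamma_*}{2-\gamma_*}>0\ .
\end{equation}
Eliminating $J$ from $JR-E(J)$ leaves a term proportional to $R^{4/\Delta}$. The exponent of $R^p$ inflation is thus $p=4/\Delta$. The one remaining parameter, the value of $\xb$ at a reference scale, enters only $U_0$.

The sign of $\nu$ does not depend on being at the fixed point, because \eqref{dAPhi} holds on every trajectory. On the safe trajectories that emanate from \eqref{newFP} one has $\lE=\ell g^2$ at leading order. Equations \eqref{A}, \eqref{nu} and \eqref{dAPhi} then give
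\begin{equation}\label{off}
\nu\simeq\gamma_*\,\frac{\alpha_g}{\alpha_g^*}\,\frac{\kappa/\lambda}{(\kappa/\lambda)_*}\ .
\end{equation}
On the weakly coupled side, where neither ratio exceeds one, $n_s$ lies between the Starobinsky value and the fixed point value.

\section{Comparison with data}

The numerator of $\delta=(4N_F-22N_C+1)/4N_C$ is an odd integer. The theories closest to asymptotic freedom therefore have even $N_C$, with $N_F=11N_C/2$ and $\delta=1/4N_C$. In them the one-loop contributions of gluons and quarks cancel exactly, and the inflaton alone makes $\delta$ positive. Table~\ref{tab} lists their fixed point predictions, evaluated from \eqref{gstar}, \eqref{main}, \eqref{N} and \eqref{obs}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N_C$ & $N_F$ & $\alpha_g^*$ & $\gamma_*$ & $x$ & $n_s$ & $r$\\ \hline
6 & 33 & 0.0275 & 0.0103 & 97.4 & 0.9713 & 0.0052\\
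8 & 44 & 0.0179 & 0.0134 & 104.0 & 0.9730 & 0.0058\\
10 & 55 & 0.0134 & 0.0134 & 104.2 & 0.9730 & 0.0058\\
12 & 66 & 0.0107 & 0.0128 & 102.8 & 0.9727 & 0.0057\\
16 & 88 & 0.0077 & 0.0112 & 99.4 & 0.9718 & 0.0054\\
20 & 110 & 0.0061 & 0.0098 & 96.5 & 0.9710 & 0.0051\\
40 & 220 & 0.0029 & 0.0059 & 88.9 & 0.9687 & 0.0044\\
$\infty$ & $\infty$ & 0 & 0 & 79.1 & 0.9650 & 0.0035\\
\end{tabular}
\end{ruledtabular}
\caption{Leading order predictions for $N_F=11N_C/2$ and $N=55$. The last row is the Starobinsky limit.}
\label{tab}
\end{table}

In this family $\gamma_*$ has a broad maximum near $N_C=10$, so the result depends little on the gauge group. The theories with $6\leq N_C\leq20$ lie within $1\sigma$ of \eqref{data}, and within $1.5\sigma$ of the value without DESI. For general $\delta$ in the Veneziano limit, \eqref{gstar} reduces to
\begin{equation}
\gamma_*=\frac{26\sqrt6}{57}\,\delta\simeq1.12\,\delta\ .
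\end{equation}
The $1\sigma$ range of \eqref{data} then corresponds to $0.007\lesssim\delta\lesssim0.017$, well inside the perturbative regime.

For $SU(10)$ the couplings are $g^2=0.21$, $\lambda=0.085$ and $\kappa=0.106$. The amplitude $A_s=2.1\times10^{-9}$ fixes $\xb\simeq8\times10^3$ and $a\simeq1.5\times10^8$. The field value at horizon exit is $\sqrt{2O}\simeq0.085\,\MP$, and \eqref{mH} gives $m_H^2>17R$. Between $m_\chi$ and $\MP$ the coupling $\xb$ falls by less than 15\%. The expansion in $1/\xb$ and the single field treatment are therefore justified. Varying $N$ from 50 to 60 moves $n_s$ from $0.970$ to $0.976$ and $r$ from $0.0067$ to $0.0051$.

Eliminating $N$ from \eqref{largeN} gives
\begin{equation}
\Delta-2\simeq\tfrac14\left[\sqrt{3r}-3(1-n_s)\right].
\end{equation}
A precise measurement of $r$ would thus determine a scaling dimension of the UV theory, independently of reheating.

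\section{Conclusion and Self Criticism}

Requiring safety of the curvature couplings decides which scalar can be the inflaton. The neutral scalar of the Litim-Sannino model is safe only when conformally coupled, and at large $\xi$ it lowers $n_s$. A fundamental scalar is safe at large $\xi$ and raises $n_s$. At the joint fixed point of matter and scalaron the potential is \eqref{main}, with an exponent determined by $N_C$ and $N_F$. The theories closest to asymptotic freedom agree with present data and predict $r\simeq0.005$--$0.006$ for $6\leq N_C\leq20$.

The numbers in Table~\ref{tab} assume that $\alpha_g$ and $\kappa$ are still at their fixed point values during inflation. Their critical exponents are small, so this is a choice of trajectory and not the outcome of a rapid attraction. Without it the sign of the shift and the relation \eqref{off} remain. The large value of $\xb$ is compatible with safety but is not explained. The scalar masses and the cosmological constant have been set to zero.

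The form \eqref{main} holds to all orders, but we have computed $\gamma_*$ only at leading order. Since $1/N_C\leq4\delta$, the finite $N_C$ terms that we kept are formally comparable to the omitted loops. For orientation, the next order changes $\alpha_g^*$ in the Litim-Sannino model by a relative amount of about $1.7\,\delta$ \cite{Bond}. An error of 20\% in $\gamma_*$ would move $n_s$ by about $0.0014$, similar in size to the next order in slow roll. We have not coupled the theory to the standard model, and so have not computed $N$. The upward shift in \eqref{data} also rests on a mild tension between the CMB and DESI data \cite{Balkenhol}.

Finally, safety at arbitrarily short distances has been shown on a frozen background and in the limit where only the scalaron is dynamical. The graviton has not been quantised, and we make no claim about its effects above the Planck scale.

\end{document}
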